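\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm,enumerate,hyperref}

\title{A Short Derivation of Fermionic Mean-field Dynamics\\ in a Large Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\bigscp}[2]{\Big\langle #1 , #2 \Big\rangle}
\newcommand{\norm}[2][]{\lVert #2 \rVert_{#1}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Hilbert}{\mathscr{H}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\free}{\mathrm{free}}
\newcounter{remarks}

\begin{document}
\maketitle

\begin{abstract}
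We give a short proof of the theorem of Petrat and Pickl on the Hartree
approximation for $N$ fermions with long-range interaction and kinetic energy
of order $N$. By exchange symmetry, the time derivative of the number of
particles outside the Hartree orbitals is a single term. In this term,
subtracting the mean-field amounts to one use of the canonical anticommutation
relations, and the Cauchy-Schwarz inequality gives a Gronwall estimate. A
resolvent identity replaces the calculus of shifted weight functions. We obtain
all three cases of the theorem, with the same initial data and rates of
convergence. This includes Coulomb interaction under the stated hypothesis of
$3/2+\varepsilon$ derivatives, for which the original argument uses
$3+\varepsilon$.
\end{abstract}

\textbf{MSC class:} 35Q40, 35Q55, 81Q05, 82C10

\tableofcontents

\section{Introduction}
In a large system of weakly coupled fermions, each particle should move
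approximately in the average potential of all the others. To derive this
picture from quantum mechanics, one has to compare two evolutions. The
microscopic one is $\psi^t=e^{-iHt}\psi^0$, where $\psi^0$ is a unit vector in
the space $\Hilbert$ of antisymmetric functions in $L^2(\RRR^{3N})$, and
\begin{equation}\label{Schr}
H=H^{\free}+\sum_{j<k}u_{jk},\qquad H^{\free}=\sum_{j=1}^N H^0_j,\qquad
u_{jk}=u(x_j-x_k).
\end{equation}
Here $H^0$ is a self-adjoint one-particle operator and $u$ is real and even.
Both may depend on $N$. We assume that $H$ is (essentially) self-adjoint on the
common domain of $H^{\free}$ and the $u_{jk}$. The effective evolution is given
by the fermionic Hartree equations
\begin{equation}\label{Hartree}
i\partial_t\varphi_j^t=(H^0+V^t)\varphi_j^t,\qquad V^t=u*\rho^t,\qquad
\rho^t=\sum_{j=1}^N|\varphi_j^t|^2,
\end{equation}
for orthonormal orbitals $\varphi_1^t,\ldots,\varphi_N^t\in L^2(\RRR^3)$. It is
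enough that \eqref{Hartree} holds in integrated (Duhamel) form. The task is to
show that $\psi^t$ stays close to the Slater determinant
$\bigwedge_j\varphi_j^t$ if it is close initially.

\subsection{Density $\propto 1$ Regime}
Petrat and Pickl \cite{PP} studied this problem for
\begin{equation}\label{scaling}
H^0=-\Delta+w^{(N)},\qquad u=N^{-\beta}v,\qquad \beta=1-s/3,
\end{equation}
where $w^{(N)}$ is a real external field, $v$ decays like $|x|^{-s}$, and the
orbitals have total kinetic energy of order $N$. The particles then occupy a
volume at least of order $N$, and the choice of $\beta$ keeps $V^t$ bounded.
Their main result is \cite[Thm.~2.1]{PP}. Its proof adapts the counting method
of Pickl \cite{Pickl}. The derivative of a weighted number of particles outside
the orbitals is computed with shifted weight functions. It is a sum of three
terms, and each term has its own estimate.

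Bach, Breteaux, Petrat, Pickl and Tzaneteas \cite{Bach} keep this structure.
They estimate one of the three terms by the Fefferman-de la Llave
decomposition, and so derive the Hartree-Fock equations for Coulomb interaction
with rate $N^{-1/6}$. Petrat \cite{Petrat} obtains the rate $N^{-1/2}$ for
sufficiently regular initial orbitals. At high density, Benedikter, Porta and
Schlein \cite{BPS} count the same particles after a particle-hole
transformation on Fock space. This again leads to three terms; see \cite{BD}
for a concise version and \cite{PRSS,CLS} for singular interactions.

In this article we prove \cite[Thm.~2.1]{PP} from one identity
(Lemma~\ref{lem:derivative}) and one lemma on sums of one-particle operators
(Lemma~\ref{lem:holes}). The many-body argument needs no shifted weights and no
particle-hole transformation. Nor does it decompose the interaction, whether by
sign, by Fourier transform or by the Fefferman-de la Llave formula. We do not
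discuss the high density regime, where \cite{PP} also rederives results of
\cite{BPS}.

\subsection{Outline}
Section~\ref{sec:main} contains the theorem. In Section~\ref{sec:method} we
state a version for general Hamiltonians and explain the idea.
Sections~\ref{sec:notation} to \ref{sec:application} contain the proofs. No
result of the works just mentioned is used in them. Apart from basic operator
theory we rely only on the Lieb-Thirring and Hardy-Littlewood-Sobolev
inequalities.

\section{Main Result}\label{sec:main}
The reduced one-particle density matrix $\gamma_1^\psi$ of a unit vector
$\psi\in\Hilbert$ is determined by
$\tr(B\gamma_1^\psi)=\scp{\psi}{B_1\psi}$ for all bounded operators $B$ on
$L^2(\RRR^3)$, where $B_k$ denotes $B$ acting on $x_k$. We measure the error of
the Hartree approximation by the trace norm
\begin{equation}
d(t):=\big\lVert\gamma_1^{\bigwedge\varphi_j^t}-\gamma_1^{\psi^t}\big\rVert_{\tr}.
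\end{equation}

\begin{theorem}[Petrat and Pickl]\label{thm:main}
Consider \eqref{Schr} and \eqref{Hartree} in the scaling \eqref{scaling} on a
time interval $[0,T)$, $0<T\leq\infty$. Suppose that on this interval
\begin{equation}\label{kinetic}
\sum_{j=1}^N\norm{\nabla\varphi_j^t}^2\leq AN .
\end{equation}
Then, for every normalized $\psi^0\in\Hilbert$ and all $t\in[0,T)$, the bound
\begin{equation}\label{main_bound}
d(t)\leq 2e^{I(t)/2}N^{(1-\gamma)/2}\,d(0)^{1/2}
+\Big(8\big(e^{I(t)}-1\big)\Big)^{1/2}N^{-\gamma/2}
\end{equation}
holds in each of the following cases, with $C$ and $C(\cdot)$ independent of $N$.
\begin{enumerate}[(a)]
\item $v(x)=\pm|x|^{-s}$ with $0<s<3/5$. Here $\gamma=1$ and $I(t)=Ct$ with
$C\propto A^{s/2}$.
\item $v=\pm v_{s,\delta}$ with $0<s<6/5$, where $v_{s,\delta}(x)=|x|^{-s}$ for
$|x|>N^{-\delta}$, and $0\leq v_{s,\delta}(x)\leq DN^{\delta s}$ for
$|x|\leq N^{-\delta}$ with some $D>0$. Here $I(t)=Ct$, and $\gamma\in(0,1]$ is
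any number with $\gamma\leq\beta-\delta s$.
\item $v(x)=\pm|x|^{-1}$ and $\beta=2/3$, provided that for some
$\varepsilon>0$ and each $t$,
\begin{equation}\label{regularity}
\sum_{j=1}^N\big\lVert|\nabla|^{3/2+\varepsilon}\varphi_j^t\big\rVert^2\leq C_1(t)N
\qquad\text{or}\qquad \norm[\infty]{\rho^t}\leq C_2(t),
\end{equation}
with $N$-independent $C_1(t),C_2(t)$. Here $\gamma=1$ and
$I(t)=\int_0^tC(\tau)\,d\tau$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:application}.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item In \cite{PP}, the first term of \eqref{main_bound} has the larger factor
$e^{I(t)}$, and case (b) is stated for $\delta<(3-2s)/(6s)$ and
$0<\gamma\leq 1-2\delta s-2s/3$. This range is contained in ours, since it gives
$\beta-\delta s\geq(1+\gamma)/2\geq\gamma$. The condition $\gamma\leq1$ is part
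of the definition of the weight in \cite{PP}, and it is automatic for
$\delta\geq-1/3$. Without it, \eqref{main_bound} fails for large $N$ already at
$t=0$.

\item The proof of (c) in \cite{PP} shows
$\norm[\infty]{u^2*\rho^t}\leq C/N$. Under the first hypothesis in
\eqref{regularity} it does so by a Lieb-Thirring inequality of order larger
than $3$. It thus uses $3+\varepsilon$ derivatives, which is also how the
result is quoted in \cite{Bach}. With $a=3/2+\varepsilon<3$ derivatives that
bound is not available: one orbital of width $N^{-1/(2a)}$ is allowed, and it
contributes order $N^{-4/3+1/a}\gg N^{-1}$. We use a trace norm bound instead,
which gives (c) as stated.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\section{Exposition of the Method}\label{sec:method}
Following \cite{Pickl,PP}, we count the particles outside the span of the
orbitals. We often omit the superscript $t$.

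\begin{definition}\label{def:alpha}
Let $p$ be the orthogonal projector onto the span of
$\varphi_1,\ldots,\varphi_N$, let $q=1-p$, and let $\Num=\sum_{k=1}^Nq_k$. For
normalized $\psi\in\Hilbert$ and $\eta\geq0$ we set
\begin{equation}
\alpha_\eta:=\frac1N\bigscp{\psi}{\frac{\Num}{1+\eta\Num}\,\psi},
\qquad \alpha:=\alpha_0=\norm{q_1\psi}^2 .
\end{equation}
\end{definition}

Given $0<\gamma\leq1$, we always take $\eta=N^{-\gamma}-N^{-1}$. Since
$0\leq\Num\leq N$, we then have $1\leq1+\eta\Num\leq N^{1-\gamma}$, and so
\begin{equation}\label{alpha_comparison}
\alpha_\eta\leq\alpha\leq N^{1-\gamma}\alpha_\eta .
\end{equation}
In cases (a) and (c) of Theorem~\ref{thm:main}, simply $\eta=0$.

\subsection{Connection to Density Matrices}
The following inequalities appear in \cite[Lem.~3.2]{PP}. We prove them in
Section~\ref{sec:density}.

\begin{lemma}\label{lem:density}
For all $t$, we have $2\alpha(t)\leq d(t)\leq\sqrt{8\alpha(t)}$.
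\end{lemma}

\subsection{Main Theorem in Terms of $\alpha$}
For $x\in\RRR^3$, let $u_x$ be the operator of multiplication by $u(x-\cdot)$.
The interaction enters our estimates through the finite rank operators $u_xp$,
which satisfy
\begin{equation}\label{VU}
\tr(u_xp)=V(x),\qquad \norm[\HS]{u_xp}^2=(u^2*\rho)(x)=:U(x).
\end{equation}
Here $\norm[\HS]{\cdot}$ is the Hilbert-Schmidt norm.

\begin{theorem}\label{thm:general}
Consider \eqref{Schr} and \eqref{Hartree} with arbitrary $H^0$ and $u$, and let
$0<\gamma\leq1$. Suppose that there is a measurable $K\geq0$ such that for each
$t\in[0,T)$,
\begin{equation}\label{ass_mean}
\int U^t\rho^t\leq K(t)^2,
\end{equation}
and at least one of the following two conditions holds:
\begin{equation}\label{ass_sup}
\mathrm{(i)}\quad\norm[\infty]{U^t}\leq K(t)^2N^{-\gamma},\qquad\qquad
\mathrm{(ii)}\quad\sup_x\norm[\tr]{u_xp^t}\leq K(t).
\end{equation}
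Then, as long as $I(t):=4\int_0^tK(\tau)\,d\tau$ is finite,
\begin{equation}\label{general_bound}
\alpha_\eta(t)\leq e^{I(t)}\alpha_\eta(0)+\big(e^{I(t)}-1\big)N^{-1}.
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec:general}.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item For $\gamma=1$, condition (i) implies \eqref{ass_mean}. This gives
\cite[Thm.~3.4]{PP} with the constant $4$ in place of $9$.
\item For $0\leq k\leq N$, the ratio of $k/(1+\eta k)$ to $\min\{k,N^\gamma\}$
lies in $[1/2,1]$. Hence \eqref{general_bound} also gives the weighted estimate
of \cite[Thm.~3.6]{PP} up to a factor $2$. Only two of the four conditions
assumed there are needed.
\item For Coulomb interaction without cutoff, \eqref{kinetic} and Hardy's
inequality give $U\leq4AN^{-1/3}$. Together with \eqref{mean_bound} below, this
yields \eqref{main_bound} with $\gamma=1/3$ without assuming
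\eqref{regularity}. This is the Hartree analogue of the result of \cite{Bach}
in the scaling \eqref{scaling}.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\subsection{Sketch of Proof}
The one-particle parts of the two evolutions cancel, so that
\[
\partial_t\alpha=2\Im\bigscp{q_1\psi}{\Big(\sum_{k=2}^Nu_{1k}-V(x_1)\Big)\psi}.
\]
Now $\scp{q_1\psi}{u_{1k}q_k\psi}$ is real, because exchanging $x_1$ and $x_k$
turns it into its complex conjugate. We may therefore insert $p_k$ to the right
of $u_{1k}$:
\begin{equation}\label{def_G}
\partial_t\alpha=2\Im\scp{q_1\psi}{G\psi},\qquad
G:=\sum_{k=2}^Nu_{1k}p_k-V(x_1).
\end{equation}
Fix $x_1=x$. In terms of creation and annihilation operators for the other
particles,
\[
G=\sum_{j=1}^N\Big(a^*(u_x\varphi_j)a(\varphi_j)-\scp{\varphi_j}{u_x\varphi_j}\Big)
=-\sum_{j=1}^Na(\varphi_j)a^*(u_x\varphi_j).
\]
So the mean-field is exactly the anticommutator. In $G^*$ the operators
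$a^*(\varphi_j)$ act first, and by the Pauli principle they only see empty
orbitals. This leads to
$\norm{G\psi}^2\leq\norm[\infty]{U}(N\alpha+2)$. If $U\leq K^2/N$, as in case
(a), we are done:
\[
|\partial_t\alpha|\leq2K\sqrt{\alpha(\alpha+2/N)}\leq2K(\alpha+1/N).
\]
For the other cases we apply the same bounds on $G$ to $p_1\psi$ and $q_1\psi$
separately. Passing from $\alpha$ to $\alpha_\eta$ only replaces $\psi$ by
$(1+\eta\Num)^{-1}\psi$ in \eqref{def_G}.

Several ingredients are known. Exchange symmetry is used in \cite{Pickl} to
discard the term $p_1q_2u_{12}q_1p_2$. The use of a weight that saturates at
$N^\gamma$ particles is taken from \cite{PP}; our weight is the Yosida
approximation of $\Num$. A Heisenberg picture form of the bosonic counting
method is given in \cite{BG}. Lemma~\ref{lem:holes} is a variant of the standard
bounds on quadratic fermionic operators, see \cite[Sec.~3]{BPS} and
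\cite[Lem.~4.2]{BNPSS}. The simplification comes from discarding the whole
block $q_1u_{12}q_2$, which merges the three terms of \cite{PP} into the one
operator $G$, and from a weight whose derivative has the same form as that of
$\Num$.

\section{Notation and Preliminaries}\label{sec:notation}
Scalar products are antilinear in the first argument. We write $a^*(f)$ and
$a(f)$ for the usual fermionic creation and annihilation operators. They satisfy
\begin{equation}\label{CAR}
a(f)a^*(g)+a^*(g)a(f)=\scp{f}{g},
\end{equation}
and hence $\norm[\op]{a(f)}=\norm[\op]{a^*(f)}\leq\norm{f}$. On antisymmetric
functions of $n$ variables, $a^*(g)a(f)=\sum_{k=1}^n(|g\rangle\langle f|)_k$.
Any finite rank operator $S\geq0$ can be written as
$\sum_j|f_j\rangle\langle f_j|$. On these functions we therefore have the Pauli
principle in the form
\begin{equation}\label{Pauli}
0\leq\sum_{k=1}^nS_k=\sum_ja^*(f_j)a(f_j)\leq\sum_j\norm{f_j}^2=\tr S .
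\end{equation}
By \eqref{VU} and Cauchy-Schwarz,
\begin{equation}\label{bounded}
\norm[\op]{u_{1k}p_k}\leq\norm[\infty]{U}^{1/2},\qquad
\norm[\infty]{V}\leq N^{1/2}\norm[\infty]{U}^{1/2}.
\end{equation}
Thus the operator $G$ from \eqref{def_G} is bounded whenever $U$ is, even if
$u$ is singular.

\section{Proof of the Result About Density Matrices}\label{sec:density}
\begin{proof}[Proof of Lemma~\ref{lem:density}]
Put $\omega=\gamma_1^\psi$ and $\sigma=\gamma_1^{\bigwedge\varphi_j}=p/N$. Then
$\tr(q\omega)=\alpha$ and $\tr(p\omega)=1-\alpha$. Since $q-p$ is unitary,
\[
d\geq\tr\big((q-p)(\omega-\sigma)\big)=2\alpha .
\]
For the upper bound we use a standard factorization. Let
$S_\pm=\sqrt\omega\pm\sqrt\sigma$, so that $2(\omega-\sigma)=S_+S_-+S_-S_+$ and
$d\leq\norm[\HS]{S_+}\norm[\HS]{S_-}\leq2\norm[\HS]{S_-}$. By \eqref{Pauli} for
rank one operators, $\omega\leq1/N$, and so $\sqrt\omega\geq\sqrt N\omega$. Hence
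\[
\norm[\HS]{S_-}^2=2-2N^{-1/2}\tr(p\sqrt\omega)\leq2-2\tr(p\omega)=2\alpha .
\qedhere
\]
\end{proof}

\section{The Time Derivative of $\alpha_\eta(t)$}\label{sec:derivative}
\begin{lemma}\label{lem:derivative}
Let $\norm[\infty]{U^t}^{1/2}$ be integrable on $[0,t_0]$. Then $\alpha_\eta$ is
absolutely continuous there, and for almost every $t$,
\begin{equation}\label{derivative}
\partial_t\alpha_\eta=2\Im\scp{q_1\phi}{G\phi},\qquad
\phi:=(1+\eta\Num)^{-1}\psi\in\Hilbert .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the bounded self-adjoint operator on $\Hilbert$ with quadratic form
$\scp{\xi}{J\xi}=2N\Im\scp{q_1\xi}{G\xi}$. We first show that
$X(t):=e^{iHt}\Num^te^{-iHt}$ satisfies, in the strong sense,
\begin{equation}\label{Heisenberg}
X(t)=X(0)+\int_0^te^{iH\tau}J^\tau e^{-iH\tau}\,d\tau .
\end{equation}

\textbf{Bounded $u$.} We have $X=W\widetilde\Num W^*$, where
$W=e^{iHt}e^{-iH^{\free}t}$ and $\widetilde\Num$ is defined like $\Num$, but
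with the orbitals $e^{iH^0t}\varphi_j^t$. These orbitals are absolutely
continuous with derivative $-ie^{iH^0t}V^t\varphi_j^t$, and $W$ and $W^*$ are
strongly $C^1$. The product rule gives \eqref{Heisenberg} with $J$ replaced by
\[
i\Big[\sum_{j<k}u_{jk}-\sum_jV(x_j),\,\Num\Big].
\]
By antisymmetry, and since $q_1$ commutes with all terms not involving $x_1$,
the expectation of this operator in $\xi\in\Hilbert$ is
\[
2N\Im\bigscp{q_1\xi}{\Big(\sum_{k=2}^Nu_{1k}-V(x_1)\Big)\xi}
=\scp{\xi}{J\xi}+2N\sum_{k=2}^N\Im\scp{q_1\xi}{u_{1k}q_k\xi}.
\]
Exchanging $x_1$ and $x_k$ gives
$\scp{q_1\xi}{u_{1k}q_k\xi}=\scp{q_k\xi}{u_{1k}q_1\xi}
=\overline{\scp{q_1\xi}{u_{1k}q_k\xi}}$. So the last sum vanishes.

\textbf{General $u$.} The step above used no relation between $u$ and $V$. We
can thus apply it with $u_{jk}$ replaced by
$u_{jk}^{(n)}=u_{jk}\mathbf 1_{\{|u_{jk}|\leq n\}}$ in $H$ and $G$, keeping $V$
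and the orbitals unchanged. As $n\to\infty$, we have $H^{(n)}\to H$ on a core of
$H$. This implies strong resolvent convergence, and hence
$e^{-iH^{(n)}t}\to e^{-iHt}$ strongly \cite[Sec.~VIII.7]{RS}. Also
$G^{(n)}\to G$ strongly, and the bounds \eqref{bounded} hold uniformly in $n$.
By dominated convergence, every expectation value of \eqref{Heisenberg} passes
to the limit.

\textbf{The weight.} Let $r(t)=(1+\eta X(t))^{-1}$. Then
$N\alpha_\eta(t)=\scp{\psi^0}{X(t)r(t)\psi^0}$, and
\[
X(t')r(t')-X(t)r(t)=r(t')\big(X(t')-X(t)\big)r(t).
\]
By \eqref{Heisenberg} and \eqref{bounded}, $X$ is absolutely continuous in norm
and, $\Hilbert$ being separable, strongly differentiable for almost every $t$.
So $\alpha_\eta$ is absolutely continuous, and
\[
N\partial_t\alpha_\eta=\scp{r\psi^0}{e^{iHt}Je^{-iHt}r\psi^0}=\scp{\phi}{J\phi}.
\qedhere
\]
\end{proof}

\section{Proof of the Result for General Hamiltonians}\label{sec:general}

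\subsection{Counting Empty Orbitals}
\begin{lemma}\label{lem:holes}
Let $B$ be a bounded operator on $L^2(\RRR^3)$ with $B=Bp$. On antisymmetric
functions of $n$ variables, let
\[
F=\sum_{k=1}^nB_k-\tr B,\qquad M=N-\sum_{k=1}^np_k .
\]
Then
\begin{equation}\label{holes}
\norm[\op]{F}\leq\norm[\tr]{B},\qquad
FF^*\leq\norm[\HS]{B}^2\,M,\qquad
F^*F\leq\norm[\HS]{B}^2\,(M+1).
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\chi_1,\ldots,\chi_N$ of the range of $p$
consisting of eigenvectors of $B^*B$. Then
$B=\sum_j|B\chi_j\rangle\langle\chi_j|$, and the numbers $\norm{B\chi_j}$ are
the singular values of $B$. By \eqref{CAR},
\[
F=-\sum_ja(\chi_j)a^*(B\chi_j),\qquad M=\sum_ja(\chi_j)a^*(\chi_j).
\]
Hence, for antisymmetric $\xi$,
\[
\norm{F^*\xi}\leq\sum_j\norm{B\chi_j}\,\norm{a^*(\chi_j)\xi}.
\]
The right-hand side is at most $\norm[\tr]{B}\norm{\xi}$. By Cauchy-Schwarz it
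is also at most $\norm[\HS]{B}\scp{\xi}{M\xi}^{1/2}$. This proves the first two
bounds. The third follows from the second, because by \eqref{Pauli},
\[
F^*F-FF^*=\sum_k(B^*B-BB^*)_k\leq\sum_k(B^*B)_k\leq\norm[\HS]{B}^2 .
\qedhere
\]
\end{proof}

\subsection{Bound on $\partial_t\alpha_\eta(t)$}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Either condition in \eqref{ass_sup} gives $\norm[\infty]{U}^{1/2}\leq K$, so
Lemma~\ref{lem:derivative} applies. With $\phi$ as in \eqref{derivative}, put
\[
\nu:=\scp{\phi}{\Num\phi}=N\norm{q_1\phi}^2,\qquad
Q:=\scp{\phi}{(1+\Num+\eta\Num^2)\phi}=\norm{\phi}^2+N\alpha_\eta .
\]
We show that $N|\scp{q_1\phi}{Gp_1\phi}|$ and $N|\scp{q_1\phi}{Gq_1\phi}|$ are
both at most $KQ$.

The functions $p_1\phi$ and $q_1\phi$ are antisymmetric in $x_2,\ldots,x_N$. For
fixed $x_1=x$, by \eqref{VU}, $G$ acts on these variables as the operator $F$ of
Lemma~\ref{lem:holes} with $B=u_xp$. We can therefore apply \eqref{holes} for
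each $x_1$ and integrate over $x_1$, with
\[
\norm[\HS]{B}^2=U(x_1),\qquad M=N-\sum_{k=2}^Np_k=\Num+p_1 .
\]

For $p_1\phi$, the third bound in \eqref{holes} and the antisymmetry of $\phi$
give
\begin{align*}
N\norm{Gp_1\phi}^2&\leq N\scp{\phi}{(pUp)_1(\Num+2)\phi}\\
&=\bigscp{\phi}{\sum_{k=1}^N(pUp)_k\,(\Num+2)\phi}
\leq K^2\big(\nu+2\norm{\phi}^2\big).
\end{align*}
In the last step we used that $\sum_k(pUp)_k$ commutes with $\Num$ and is at
most $\tr(pUp)=\int U\rho\leq K^2$, by \eqref{Pauli} and \eqref{ass_mean}. Thus
\[
N|\scp{q_1\phi}{Gp_1\phi}|\leq K\sqrt{\nu\big(\nu+2\norm{\phi}^2\big)}
\leq K\big(\nu+\norm{\phi}^2\big)\leq KQ .
\]

For $q_1\phi$, suppose first that (i) holds. The second bound in \eqref{holes}
gives
\[
N\norm{G^*q_1\phi}^2\leq K^2N^{1-\gamma}\scp{\phi}{q_1\Num\phi}
=K^2N^{-\gamma}\scp{\phi}{\Num^2\phi}\leq K^2Q,
\]
since $N^{-\gamma}\Num^2=N^{-1}\Num^2+\eta\Num^2\leq\Num+\eta\Num^2$. So
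$N|\scp{q_1\phi}{Gq_1\phi}|\leq K\sqrt{Q\nu}\leq KQ$. If (ii) holds, the first
bound in \eqref{holes} gives directly
$N|\scp{q_1\phi}{Gq_1\phi}|\leq K\nu\leq KQ$.

Since $\norm{\phi}\leq1$, we conclude from \eqref{derivative} that
\[
|\partial_t\alpha_\eta|\leq4KQ/N\leq4K\big(\alpha_\eta+N^{-1}\big).
\]
Gronwall's lemma now yields \eqref{general_bound}.
\end{proof}

\section{Proof of the Result for the Density $\propto 1$ Regime}\label{sec:application}
It remains to check the hypotheses of Theorem~\ref{thm:general}. Apart from the
trace norm bound in case (c), the estimates of this section follow
\cite[Sec.~8]{PP}. Constants $c$ depend only on their subscripts and may change
from line to line.

\subsection{Kinetic Energy Inequalities}
The Lieb-Thirring inequality \cite{LT} states that
$\int\rho^{5/3}\leq c\sum_j\norm{\nabla\varphi_j}^2$ for orthonormal
$\varphi_j$. So \eqref{kinetic} gives $\int\rho^{5/3}\leq cAN$. Let
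$0<\lambda<6/5$. We use H\"older's inequality inside a ball of radius
$R=A^{-1/2}N^{1/3}$ and $\int\rho=N$ outside it, and find
\begin{equation}\label{sup_bound}
|\cdot|^{-\lambda}*\rho\leq c_\lambda(AN)^{3/5}R^{6/5-\lambda}+NR^{-\lambda}
\leq c_\lambda A^{\lambda/2}N^{1-\lambda/3}.
\end{equation}
For $0<s<6/5$ and $\beta=1-s/3$, the Hardy-Littlewood-Sobolev inequality
\cite[Thm.~4.3]{LL} states that
$\int(|\cdot|^{-2s}*\rho)\rho\leq c_s(\int\rho^{1/\beta})^{2\beta}$. Since
$1<1/\beta<5/3$, we have $\rho^{1/\beta}\leq\rho+\rho^{5/3}$, and therefore
\begin{equation}\label{mean_bound}
N^{-2\beta}\int\big(|\cdot|^{-2s}*\rho\big)\rho\leq c_{s,A}.
\end{equation}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whenever Theorem~\ref{thm:general} applies, Lemma~\ref{lem:density} and
\eqref{alpha_comparison} give
\[
d(t)^2\leq8N^{1-\gamma}\alpha_\eta(t)
\leq4e^{I(t)}N^{1-\gamma}d(0)+8\big(e^{I(t)}-1\big)N^{-\gamma},
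\]
which implies \eqref{main_bound}. (If $I(t)=\infty$, there is nothing to
prove.) So we only have to find an $N$-independent $K$ in each case, and can
then take $C=4K$.

\begin{enumerate}[(a)]
\item By \eqref{sup_bound} with $\lambda=2s$, we have $U\leq c_sA^sN^{-1}$, and
hence $\int U\rho\leq c_sA^s$. So \eqref{ass_mean} and (i) hold with $\gamma=1$
and $K=c_sA^{s/2}$.

\item Here $|v(x)|\leq\max\{D,1\}\min\{|x|^{-s},N^{\delta s}\}$. Thus
\eqref{mean_bound} gives $\int U\rho\leq c_{s,A,D}$, and \eqref{sup_bound} with
$\lambda=s$ gives
\[
U\leq c_DN^{-2\beta+\delta s}\,|\cdot|^{-s}*\rho
\leq c_{s,A,D}N^{-(\beta-\delta s)}\leq c_{s,A,D}N^{-\gamma}.
\]
So \eqref{ass_mean} and (i) hold with a constant $K$.

\item By \eqref{mean_bound} with $s=1$, we have $\int U\rho\leq c_A$. Let now
$R=N^{1/3}$. If $\norm[\infty]{\rho}\leq C_2(t)$, then
\[
U\leq N^{-4/3}\big(4\pi C_2(t)R+NR^{-2}\big)=\big(4\pi C_2(t)+1\big)N^{-1},
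\]
which gives (i) with $\gamma=1$.

Under the other hypothesis in \eqref{regularity} we verify (ii). Let
\[
h(y)=|x-y|^{-1}\mathbf 1_{\{|x-y|<R\}},\qquad
g(k)=\big(1+|k|^{3+2\varepsilon}\big)^{-1/2}.
\]
Then $\norm{h}^2=4\pi R$ and $g\in L^2(\RRR^3)$. The operator $h\,g(-i\nabla)$
has the kernel $(2\pi)^{-3/2}h(y)\check g(y-z)$, where $\check g$ is the inverse
Fourier transform. Its Hilbert-Schmidt norm is therefore
$(2\pi)^{-3/2}\norm{h}\norm{g}=c_\varepsilon N^{1/6}$, and
\[
\norm[\tr]{hp}\leq\norm[\HS]{h\,g(-i\nabla)}\,\norm[\HS]{g(-i\nabla)^{-1}p}
\leq c_\varepsilon N^{1/6}\big(N+C_1(t)N\big)^{1/2}.
\]
The remaining part of $|x-\cdot|^{-1}$ is bounded by $R^{-1}$, so its product
with $p$ has trace norm at most $N/R=N^{2/3}$. Multiplying by the coupling
constant $N^{-2/3}$, we get
\[
\sup_x\norm[\tr]{u_xp}\leq1+c_\varepsilon\big(1+C_1(t)\big)^{1/2}.
\]
We can thus take $K(t)=c_{A,\varepsilon}(1+C_i(t))^{1/2}$, where $i\in\{1,2\}$
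labels the hypothesis that holds at time $t$. \qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bach} V.~Bach, S.~Breteaux, S.~Petrat, P.~Pickl, and T.~Tzaneteas.
Kinetic energy estimates for the accuracy of the time-dependent Hartree-Fock
approximation with Coulomb interaction.
\emph{J. Math. Pures Appl.}, 105:1--30, 2016.

\bibitem{BG} I.~Ben Porat and F.~Golse.
Pickl's proof of the quantum mean-field limit and quantum Klimontovich
solutions. arXiv:2203.13373, 2022.

\bibitem{BD} N.~Benedikter and D.~Desio.
Two comments on the derivation of the time-dependent Hartree-Fock equation.
arXiv:2207.07939, 2022.

\bibitem{BNPSS} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, and R.~Seiringer.
Optimal upper bound for the correlation energy of a Fermi gas in the mean-field
regime. arXiv:1809.01902, 2018.

\bibitem{BPS} N.~Benedikter, M.~Porta, and B.~Schlein.
Mean-field evolution of fermionic systems.
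\emph{Commun. Math. Phys.}, 331:1087--1131, 2014.

\bibitem{CLS} J.~J.~Chong, L.~Lafleche, and C.~Saffirio.
From many-body quantum dynamics to the Hartree-Fock and Vlasov equations with
singular potentials. arXiv:2103.10946, 2021.

\bibitem{LL} E.~H.~Lieb and M.~Loss.
\emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring.
Bound for the kinetic energy of fermions which proves the stability of matter.
\emph{Phys. Rev. Lett.}, 35:687--689, 1975.

\bibitem{Petrat} S.~Petrat.
Hartree corrections in a mean-field limit for fermions with Coulomb
interaction. arXiv:1609.04754, 2016.

\bibitem{PP} S.~Petrat and P.~Pickl.
A new method and a new scaling for deriving fermionic mean-field dynamics.
\emph{Math. Phys. Anal. Geom.}, 19:3, 2016.
Statements and numbering are quoted from arXiv:1409.0480.

\bibitem{Pickl} P.~Pickl.
A simple derivation of mean field limits for quantum systems.
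\emph{Lett. Math. Phys.}, 97:151--164, 2011.

\bibitem{PRSS} M.~Porta, S.~Rademacher, C.~Saffirio, and B.~Schlein.
Mean field evolution of fermions with Coulomb interaction.
arXiv:1608.05268, 2016.

\bibitem{RS} M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}.
Academic Press, revised edition, 1980.

\end{thebibliography}

\end{document}
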